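\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\seg}[1]{[0,#1]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

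\title[Convex ordering of mixed volumes of random hulls]{Convex ordering of mixed volumes of convex hulls of random walks and L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be the convex hull of a process in $\R^d$ with exchangeable increments, in discrete or continuous time, and let $Z$ be the zonoid generated by its increments over a uniform stick-breaking partition of the time interval. For independent processes we prove that every mixed volume of the hulls is dominated in the convex order by the same mixed volume of the zonoids. Equality of the means extends the formula of Bolotin and Zaporozhets to all such processes, without moment assumptions. For increasing convex functions the opposite inequality holds up to a factor, whose best value is $d^{(3/2+o(1))d}$. We also show that every continuous, increasing, translation-invariant functional has comparable tails on $C$, on $Z$ and on the hull of $d+2$ points of the path. This gives a two-sided comparison for dependent processes, for which the exact formula fails. As an application, we find a necessary and sufficient condition for the mixed volumes of hulls of non-degenerate L\'evy processes to have a finite moment of a given order.
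\end{abstract}

\maketitle

%======================================================================
\section{Introduction}\label{sec:intro}

Exact formulas for the mean size of the convex hull of a random walk begin with the perimeter formula of Spitzer and Widom \cite{SW}. Volumes and intrinsic volumes in higher dimensions were treated by Barndorff-Nielsen and Baxter \cite{BNB} and by Vysotsky and Zaporozhets \cite{VZ}. In continuous time they were computed by Eldan \cite{Eldan} for Brownian motion and by Molchanov and Wespi \cite{MW} for symmetric stable processes.

Bolotin and Zaporozhets \cite{BZ} recently extended these results to mixed volumes. Let $C_i$ be the closed convex hull of a L\'evy process $X_i$ on $[0,T_i]$, where $X_1,\ldots,X_k$ are independent and have finite first moments, and let $m_1+\cdots+m_k=d$. By \cite[Theorem~3.5]{BZ},
\begin{equation}\label{eq:BZ}
 \E V_d\bigl(C_1[m_1],\ldots,C_k[m_k]\bigr)
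 =\frac1{d!}\int_{\prod_i\Delta_{m_i}(T_i)}
 \frac{\E\mathcal D(\mathbf t)}{\prod_{i,r}t_{r,i}}\dd\mathbf t.
\end{equation}
Here $\Delta_m(T)=\{t\in(0,\infty)^m:t_1+\cdots+t_m\le T\}$, and $\mathcal D(\mathbf t)$ is the absolute determinant whose columns are the increments of $X_i$ over consecutive intervals of lengths $t_{1,i},\ldots,t_{m_i,i}$, for $i=1,\ldots,k$. The discrete version \cite[Theorem~3.1]{BZ} holds for walks with exchangeable steps. Both formulas come from an identity for valuations \cite[Proposition~4.9]{BZ}, which was afterwards applied to absorption probabilities in \cite{BZ2}.

The square of a volume is not a valuation, so this identity does not reach higher moments. Beyond the mean, Steele \cite{Steele} obtained variances and concentration inequalities for functionals of convex minorants, Wade and Xu \cite{WX} bounded the variance of the area of the planar Brownian hull, and \cite{MW} gives a sufficient condition for the finiteness of moments of intrinsic volumes. Our aim is to compare the whole distribution of a mixed volume with that of an explicit random variable.

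Let $X$ have exchangeable increments on $[0,T]$. Choose $\tau_1$ uniformly in $[0,T]$, then $\tau_2$ uniformly in $[0,\tau_1]$, and so on. With $\tau_0=T$, form the zonoid
\[
 Z=\sum_{j\ge1}\seg{X(\tau_{j-1})-X(\tau_j)}.
\]
Its volume is a sum of absolute determinants of increments. For real-valued processes the same increments describe the faces of the convex minorant, as shown by Pitman and Uribe Bravo \cite{PUB}; see \cite{AUB} for exchangeable increments. Denote by $M_C$ a mixed volume of the hulls of independent processes, and by $M_Z$ the same mixed volume of their zonoids. Our first main result (Theorem~\ref{thm:main}) is that
\begin{equation}\label{eq:intro}
 \E F(M_C)\le\E F(M_Z)\le\E F\bigl((\pi d^{3/2})^dM_C\bigr)
\end{equation}
for all nondecreasing convex $F$. The first inequality holds for every continuous convex $F$, and the exponent $3/2$ in the second cannot be lowered. Linear $F$ gives \eqref{eq:BZ} for arbitrary processes with exchangeable increments, with no integrability condition.

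The proof of the first inequality replaces the inclusion-exclusion argument of \cite{BZ} by a sequence of elementary moves. Each move exchanges two convex sets with convex union for their union and their intersection. Such a move preserves the sum of the two volumes and does not decrease the sum of their squares. The second inequality uses a random colouring of the cycles of a permutation, in the spirit of decoupling \cite{dlPG}.

Formula \eqref{eq:BZ} has no analogue in terms of absolute determinants of increments for dependent processes (Remark~\ref{rem:dependent}). A comparison up to constants survives, however, and it is not confined to mixed volumes. The polytope $P=\conv(0,X(\tau_0),\ldots,X(\tau_d))$ lies in both $C$ and $Z$. Our second main result (Theorem~\ref{thm:monotone}) is that, conversely,
\[
 \max\{\E\Psi(C),\E\Psi(Z)\}\le c_d\,\E\Psi(c_dP)
\]
for every continuous, increasing, translation-invariant functional $\Psi\ge0$. The closest earlier results are the maximal inequalities of Pruss \cite{Pruss} and of Chobanyan and Salehi \cite{CS} for norms of partial sums of exchangeable vectors. Our proof adapts Montgomery-Smith's description of the tails of Rademacher sums \cite{MS}.

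Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} states the results. The deterministic inequality is proved in Section~\ref{sec:prisms}, and the two halves of \eqref{eq:intro} in Sections~\ref{sec:upper} and~\ref{sec:reverse}. Section~\ref{sec:monotone} deals with increasing functionals, dependent processes and moments.

%======================================================================
\section{Convex-geometric and probabilistic preliminaries}\label{sec:prelim}

\subsection{Mixed volumes and supermodular functionals}

We write $\K^d$ for the space of non-empty compact convex subsets of $\R^d$ with the Hausdorff metric, and $\K^d_0$ for the subspace of sets containing the origin. The support function of $K$ is $h(K,\cdot)$, and the unit ball $B^d$ has volume $\kappa_d$. The mixed volume $V_d(K_1,\ldots,K_d)$ is symmetric, Minkowski multilinear, continuous, translation invariant and increasing in each argument \cite[Section~5.1]{Schneider}; $K[m]$ stands for $m$ copies of $K$. It vanishes if two arguments are parallel segments, and
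\[
 V_d\bigl(\seg{x_1},\ldots,\seg{x_d}\bigr)=\frac1{d!}\,|\det[x_1,\ldots,x_d]|.
\]

We call $\Phi\colon\K_0^d\to\R$ \emph{supermodular} if
\[
 \Phi(K)+\Phi(L)\le\Phi(K\cup L)+\Phi(K\cap L)
 \qquad\text{whenever }K,L,K\cup L\in\K_0^d.
\]
Valuations are the functionals for which equality always holds. An example is $\phi(K)=V_d(K[m],L_1,\ldots,L_{d-m})$ with fixed $L_1,\ldots,L_{d-m}$; see \cite[Chapters~5 and~6]{Schneider}. If $\phi$ is an increasing valuation and $F$ is convex, then $F\circ\phi$ is supermodular. Indeed, $\phi(K)$ and $\phi(L)$ lie between $\phi(K\cap L)$ and $\phi(K\cup L)$, and the two pairs have equal sums.

\begin{lemma}\label{lem:union}
Let $K,L,K\cup L,M\in\K^n$, and let $A\colon\R^n\to\R^d$ be linear. Then
\[
 A(K\cap L)=AK\cap AL,\qquad (K\cap L)+M=(K+M)\cap(L+M).
\]
\end{lemma}

\begin{proof}
Let $z=Ax=Ay$ with $x\in K$ and $y\in L$. The segment $[x,y]$ is covered by the closed sets $K$ and $L$, so it contains a point of $K\cap L$, and $A$ maps this point to $z$. The other inclusion is obvious. For the second identity, apply the first to $K\times M$, $L\times M$ and the addition map.
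\end{proof}

By this standard lemma, $K\mapsto\Phi(K+\seg x)$ is supermodular whenever $\Phi$ is. Taking $A=\ip\cdot u$, we also see that $K\mapsto g(h(K,u))$ is a valuation for every function $g$.

\subsection{Exchangeable increments and stick-breaking}

Let $X$ be a process in $\R^d$ with $X(0)=0$, indexed either by $\{0,1,\ldots,T\}$ or by $[0,T]$. In the second case its paths are assumed to be c\`adl\`ag. We say that $X$ has \emph{exchangeable increments} if the joint law of its increments over finitely many disjoint intervals $(s_r,t_r]$ depends only on the sequence of their lengths. In discrete time this means that the steps are exchangeable. L\'evy processes and Brownian bridges are examples in continuous time.

Let $U_1,U_2,\ldots$ be independent, uniform on $(0,1)$ and independent of $X$. Put $\tau_0=T$ and
\[
 \tau_j=U_j\tau_{j-1}\quad\text{in continuous time},\qquad
 \tau_j=\lfloor U_j\tau_{j-1}\rfloor\quad\text{in discrete time}.
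\]
Write $\ell_j=\tau_{j-1}-\tau_j$ and $\eta_j=X(\tau_{j-1})-X(\tau_j)$. We associate with $X$ the closed convex hull $C$ of its path and the sets
\begin{equation}\label{eq:ZP}
 Z=\sum_{j\ge1}\seg{\eta_j},\qquad
 P=\conv\bigl(0,X(\tau_0),\ldots,X(\tau_d)\bigr).
\end{equation}
Lemma~\ref{lem:approx} shows that $\sum_j\|\eta_j\|<\infty$ almost surely, so $Z$ is well defined. Since $X(\tau_j)=\sum_{l>j}\eta_l$, we have $P\subset C\cap Z$.

In discrete time the positive $\ell_j$ are distributed as the cycle lengths of a uniform permutation of $T$ elements \cite[Section~3.1]{Pitman}. For measurable $g\ge0$,
\begin{equation}\label{eq:correlation}
 \E\sum_{j_1,\ldots,j_m}g(\ell_{j_1},\ldots,\ell_{j_m})
 =\int_{\Delta_m(T)}\frac{g(t_1,\ldots,t_m)}{t_1\cdots t_m}\dd t,
\end{equation}
where the sum is over distinct indices with positive lengths. In continuous time this is Watterson's formula \cite{Watterson}; see also \cite{Handa}. In discrete time, here and below, the integral is read as the sum over the integer points of $\Delta_m(T)$. The formula then follows by counting: there are $T!/((T-\sum t_r)!\prod t_r)$ sequences of disjoint cycles of lengths $t_1,\ldots,t_m$, and each occurs with probability $(T-\sum t_r)!/T!$.

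%======================================================================
\section{Main results}\label{sec:main}

Fix positive integers $m_1,\ldots,m_k$ with sum $m\le d$ and sets $L_1,\ldots,L_{d-m}\in\K^d$. For processes $X_1,\ldots,X_k$ in $\R^d$ with hulls $C_i$ and zonoids $Z_i$, put
\begin{align*}
 M_C&=V_d\bigl(C_1[m_1],\ldots,C_k[m_k],L_1,\ldots,L_{d-m}\bigr),\\
 M_Z&=V_d\bigl(Z_1[m_1],\ldots,Z_k[m_k],L_1,\ldots,L_{d-m}\bigr).
\end{align*}
If $k=1$ and all $L_j$ are balls, these are multiples of intrinsic volumes.

\subsection{Independent processes}

In this subsection $X_1,\ldots,X_k$ are independent processes with exchangeable increments. Each has its own discrete or continuous time set, with horizon $T_i$, and the zonoids are built from independent stick-breaking sequences.

\begin{theorem}[Convex ordering of mixed volumes]\label{thm:main}
Let $F\colon[0,\infty)\to\R$ be continuous and convex. Expectations are allowed to be infinite.
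\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\E F(M_C)\le\E F(M_Z)$. In particular, $\E M_C=\E M_Z$.
\item If $F$ is nondecreasing, then
\[
 \E F(M_Z)\le\E F(b\,M_C),\qquad b=\prod_{i=1}^k\bigl(\pi m_i\sqrt d\,\bigr)^{m_i}.
\]
\item Let $b_d$ be the infimum of the constants that can replace $b$ in all instances of \textup{(b)} in dimension $d$. There is an absolute constant $c>0$ such that
\[
 \frac{c\,d^{3/2}}{\log^2d}\le b_d^{1/d}\le\pi d^{3/2},\qquad d\ge3.
\]
\end{enumerate}
\end{theorem}

Thus the $L^p$-norms of $M_C$ and $M_Z$ differ by a factor of at most $b$, uniformly in $p\ge1$, in the horizons and in the laws of the processes. We do not determine the correct power of the logarithm in (c). Part (a) is a case of the following theorem.

\begin{theorem}[Supermodular functionals]\label{thm:super}
Let $\Phi\colon(\K_0^d)^k\to\R$ be continuous and supermodular in each argument. Suppose that $\Phi$ is bounded, or increasing in all arguments, or decreasing in all arguments. Then
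\[
 \E\Phi(C_1,\ldots,C_k)\le\E\Phi(Z_1,\ldots,Z_k),
\]
with equality if $\Phi$ is a valuation in each argument.
\end{theorem}

In discrete time, the equality for valuations is due to Bolotin and Zaporozhets \cite{BZ,BZ2}.

\begin{corollary}[Expected mixed volumes]\label{cor:mean}
If $m=d$, then \eqref{eq:BZ} holds in $[0,\infty]$ for all independent processes with exchangeable increments.
\end{corollary}

\begin{example}[Brownian motion]\label{ex:BM}
For standard Brownian motion in $\R^d$ on $[0,1]$,
\begin{equation}\label{eq:BM}
 \E\Vol_d(C)^2\le\E\Vol_d(Z)^2=\sum_{j=0}^d\frac{\kappa_j^2}{2^j\,j!\,(d-j)!}.
\end{equation}
In the plane the mean area is $\pi/2$, so the variance of the area is at most $5/2-\pi^2/8<1.267$. The upper bound of Wade and Xu \cite[Proposition~3.7]{WX} is $5.22$, and their simulations suggest the value $0.30$.
\end{example}

\subsection{Increasing functionals and dependent processes}

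\begin{theorem}[Increasing functionals]\label{thm:monotone}
There is a constant $c_d$, depending only on $d$, with the following property. Let $X$ be a process in $\R^d$ with exchangeable increments, and let $\Psi\colon\K^d\to[0,\infty)$ be continuous, increasing and translation invariant. Then
\[
 \E\Psi(P)\le\E\Psi(C)\le c_d\,\E\Psi(c_dP),\qquad
 \E\Psi(P)\le\E\Psi(Z)\le c_d\,\E\Psi(c_dP).
\]
\end{theorem}

The theorem applies, for instance, to increasing functions of the diameter, the inradius or the minimal width. Translation invariance is needed: for the steps $1,-1$ taken in random order, the functional $\max\{0,\min\{h(K,1),h(K,-1)\}\}$ vanishes on all dilates of $C$, whereas $Z=[-1,1]$ with probability $1/2$.

\begin{corollary}[Dependent processes]\label{cor:dependent}
Suppose only that the process $(X_1,\ldots,X_k)$ in $\R^{dk}$ has exchangeable increments, and build $Z_1,\ldots,Z_k$ from one common stick-breaking sequence. There is a constant $c$, depending only on $d$, such that for all $\lambda\ge0$
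\[
 \PP(M_C>\lambda)\le c\,\PP(cM_Z>\lambda),\qquad
 \PP(M_Z>\lambda)\le c\,\PP(cM_C>\lambda).
\]
\end{corollary}

\begin{remark}[Failure of the exact formula under dependence]\label{rem:dependent}
Let $X_1$ take the steps $e_1,e_2\in\R^2$ in random order. Then $V_2(C_1,C_2)=1/2$ if $X_2=X_1$, and $V_2(C_1,C_2)=1$ if $X_2=-X_1$. Every absolute determinant whose columns are increments of $X_1$ or $X_2$ is the same in the two cases, so no expression in these determinants gives $\E V_2(C_1,C_2)$. Moreover, $\E V_2(Z_1,Z_2)=1/2$ in both cases, so Theorem~\ref{thm:main}(a) fails in the setting of Corollary~\ref{cor:dependent}.
\end{remark}

\subsection{Moments for L\'evy processes}

\begin{corollary}\label{cor:moments}
Let $X_1,\ldots,X_k$ be independent L\'evy processes, none of which is confined to a proper linear subspace. Let $L_1,\ldots,L_{d-m}$ have interior points, and let $0<p<\infty$. Then $\E M_C^p<\infty$ if and only if $\E\|X_i(1)\|^p<\infty$ for all $i$.
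\end{corollary}

For such processes the first-moment condition of \cite{BZ} is therefore exactly the condition for \eqref{eq:BZ} to be finite. For intrinsic volumes, finiteness was proved in \cite[Theorem~1.1]{MW} under a moment assumption of some order greater than $p$.

%======================================================================
\section{Prisms and a permutation-averaging inequality}\label{sec:prisms}

For $x_1,\ldots,x_n\in\R^d$ and $B\subset\{1,\ldots,n\}$ put $x_B=\sum_{i\in B}x_i$ and
\[
 C(x_1,\ldots,x_n)=\conv(0,x_1,x_1+x_2,\ldots,x_1+\cdots+x_n).
\]
This hull is the image of the simplex $\{1\ge u_1\ge\cdots\ge u_n\ge0\}$ under $u\mapsto\sum_iu_ix_i$. For a permutation $\sigma\in\mathfrak S_n$ let
\[
 C_\sigma=C(x_{\sigma(1)},\ldots,x_{\sigma(n)}),\qquad
 Z_\sigma=\sum_{\gamma\text{ cycle of }\sigma}\seg{x_\gamma}.
\]

\begin{lemma}[Inserting one step]\label{lem:prism}
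Let $\Phi$ be supermodular and $y_1,\ldots,y_{n-1},z\in\R^d$. Then
\begin{multline*}
 \sum_{j=0}^{n-1}\Phi\bigl(C(y_1,\ldots,y_j,z,y_{j+1},\ldots,y_{n-1})\bigr)\\
 \le\Phi\bigl(C(y_1,\ldots,y_{n-1})+\seg z\bigr)
 +\sum_{j=1}^{n-1}\Phi\bigl(C(y_1,\ldots,y_j+z,\ldots,y_{n-1})\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\Sigma=\{1\ge u_1\ge\cdots\ge u_{n-1}\ge0\}$, and set $u_0=1$, $u_n=0$. In the prism $\Sigma\times[0,1]$ consider the convex polytopes
\[
 K_j=\{(u,v):u_{j+1}\le v\le u_j\},\qquad
 R_j=\{(u,v):u_{j+1}\le v\},\qquad 0\le j\le n-1.
\]
All of them contain the origin, $R_0=K_0$, and $R_{n-1}$ is the whole prism. For $j\ge1$ we have $R_{j-1}\cup K_j=R_j$, while $R_{j-1}\cap K_j$ is the set $D_j=\{(u,v):v=u_j\}$. Let $A(u,v)=\sum_{i=1}^{n-1}u_iy_i+vz$. By Lemma~\ref{lem:union},
\[
 \Phi(AR_{j-1})+\Phi(AK_j)\le\Phi(AR_j)+\Phi(AD_j).
\]
Adding these inequalities gives $\sum_{j\ge0}\Phi(AK_j)\le\Phi(AR_{n-1})+\sum_{j\ge1}\Phi(AD_j)$. The sets $AK_j$, $AR_{n-1}$ and $AD_j$ are those in the statement.
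\end{proof}

\begin{proposition}[Permutation-averaging inequality]\label{prop:perm}
For every supermodular $\Phi$ and all $x_1,\ldots,x_n\in\R^d$,
\[
 \sum_{\sigma\in\mathfrak S_n}\Phi(C_\sigma)\le\sum_{\sigma\in\mathfrak S_n}\Phi(Z_\sigma).
\]
\end{proposition}

\begin{proof}
We use induction on $n$, for all $\Phi$ simultaneously. For $n=1$ the two sides coincide. For $n\ge2$, sum Lemma~\ref{lem:prism} with $z=x_n$ over all orderings $y$ of $x_1,\ldots,x_{n-1}$. The left-hand sides add up to $\sum_\sigma\Phi(C_\sigma)$.

By the induction hypothesis for $\Phi(\cdot+\seg{x_n})$, the first terms on the right add up to at most the sum of $\Phi(Z_\sigma)$ over those $\sigma$ that fix $n$. Group the other terms according to the index $a<n$ of the vector to which $x_n$ is added. The $a$th group runs over all orderings of $x_1,\ldots,x_a+x_n,\ldots,x_{n-1}$. Inserting $n$ after $a$ in its cycle is a bijection from $\mathfrak S_{n-1}$ onto $\{\sigma\in\mathfrak S_n:\sigma(a)=n\}$, and it turns the cycle sums of these $n-1$ vectors into the cycle sums of $x_1,\ldots,x_n$. By induction, the $a$th group contributes at most $\sum_{\sigma(a)=n}\Phi(Z_\sigma)$. It remains to sum over $a$.
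\end{proof}

The recursion used here is that of the Chinese restaurant process \cite[Section~3.1]{Pitman}. Applying the proposition to a valuation and to its negative gives back the identity \cite[Proposition~4.9]{BZ}.

%======================================================================
\section{Proof of the convex ordering}\label{sec:upper}

\subsection{Discrete time}

An \emph{urn walk} is a walk that takes fixed steps $x_1,\ldots,x_n$ in uniformly random order. Its hull and its zonoid have the laws of $C_\sigma$ and $Z_\sigma$ with uniform $\sigma$, because the joint law of sums over disjoint sets of shuffled steps depends only on the sizes of the sets. Every walk with exchangeable steps is a mixture of urn walks, as one sees by shuffling the steps independently and conditioning on their unshuffled values. Hence Proposition~\ref{prop:perm} gives, in discrete time,
\begin{equation}\label{eq:one}
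 \E\Phi(C)\le\E\Phi(Z)
\end{equation}
for all bounded measurable supermodular $\Phi$. The valuations $\pm g(h(\cdot,u))$ yield Spitzer's identity \cite{Spitzer}
\begin{equation}\label{eq:spitzer}
 h(C,u)\stackrel d=h(Z,u),\qquad u\in\R^d.
\end{equation}

\subsection{Passage to continuous time}

Let $X$ be indexed by $[0,T]$. For $n$ a power of two, consider the walk $j\mapsto X(jT/n)$, $0\le j\le n$. We mark its associated objects by the superscript $(n)$ and construct them from the same variables $U_j$ as those of $X$. A similar discretization is used for convex minorants in \cite{GCM}.

\begin{lemma}\label{lem:approx}
Almost surely $\sum_j\|\eta_j\|<\infty$. Moreover, $C^{(n)}\to C$, $P^{(n)}\to P$ and $Z^{(n)}\to Z$ in probability.
\end{lemma}

\begin{proof}
By right-continuity the sets $C^{(n)}$ increase to a dense subset of the compact set $C$, so they converge to $C$. Induction on $j$ gives $0\le\tau_j-\tau_j^{(n)}T/n\le jT/n$. For $j\ge1$ the time $\tau_j$ has a density and is independent of $X$, so it is almost surely a continuity point of $X$. Therefore $\eta_j^{(n)}\to\eta_j$ and $P^{(n)}\to P$ almost surely.

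Given $U_1,\ldots,U_J$, the set $Z'=\sum_{j>J}\seg{\eta_j^{(n)}}$ is the zonoid of the sampled walk restricted to $\{0,\ldots,\tau_J^{(n)}\}$. The sum $\sum_{j>J}\|\eta_j^{(n)}\|$ is at most the sum of the $2d$ numbers $h(Z',\pm e_l)$. By \eqref{eq:spitzer},
\[
 \PP\Bigl(\sum_{j>J}\|\eta_j^{(n)}\|>\varepsilon\Bigr)
 \le2d\,\PP\Bigl(\sup_{t\le\tau_J}\|X(t)\|>\frac\varepsilon{2d}\Bigr).
\]
Fatou's lemma gives the same bound for $\sum_{j>J}\|\eta_j\|$. The right-hand side does not depend on $n$ and tends to zero as $J\to\infty$, since $\tau_J\to0$ and $X(0+)=0$. Thus $\sum_j\|\eta_j\|<\infty$ almost surely, and $\sum_j\|\eta_j^{(n)}-\eta_j\|\to0$ in probability. The last sum bounds the Hausdorff distance between $Z^{(n)}$ and $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
By Lemma~\ref{lem:approx}, inequality \eqref{eq:one} extends to continuous time for bounded continuous supermodular $\Phi$. Independence allows us to replace $C_i$ by $Z_i$ for one $i$ at a time. This proves the bounded case.

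If $\Phi$ is monotone, put $\Phi_R(K_1,\ldots,K_k)=\Phi(K_1\cap RB^d,\ldots,K_k\cap RB^d)$. This functional is bounded. It is supermodular in each argument, because intersecting with a ball commutes with unions and intersections. It is also continuous. Indeed, if $x\in RB^d$ is within distance $\varepsilon$ of a point $y\in L\in\K_0^d$, then $x$ is within distance $2\varepsilon$ of $Ry/(R+\varepsilon)\in L\cap RB^d$. Apply the bounded case to $\Phi_R$ and let $R\to\infty$, using monotone convergence. For a valuation, apply the inequality to $\Phi$ and $-\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
For monotone $F$, apply Theorem~\ref{thm:super} to the composition of $F$ with the mixed volume. If $F$ is not monotone, it attains its minimum at some $a>0$, and $F(x)=F(\min\{x,a\})+F(\max\{x,a\})-F(a)$. The first two terms are monotone and convex, and the first is bounded, so the corresponding inequalities can be added. The choices $F(x)=\pm x$ give the equality of means.
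\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean} and Example~\ref{ex:BM}]
By multilinearity and continuity, $d!\,M_Z$ is the sum of the absolute determinants obtained by choosing, for each $i$, an ordered $m_i$-tuple of generators of $Z_i$ with distinct indices. Given the stick-breaking times, such a determinant has mean $\E\mathcal D(\mathbf t)$, where $\mathbf t$ is the array of the chosen lengths. Applying \eqref{eq:correlation} for each $i$, we find that $\E M_Z$ is the right-hand side of \eqref{eq:BZ}. Since $\E M_C=\E M_Z$, the corollary follows.

For Brownian motion, $\eta_l=\sqrt{\ell_l}\,G_l$ with independent standard Gaussian vectors $G_l$, independent of the lengths. Hence $\Vol_d(Z)=\sum_{|S|=d}|\det G_S|\prod_{l\in S}\sqrt{\ell_l}$, where $G_S$ has columns $G_l$, $l\in S$. Square this sum and consider the pairs $S,S'$ with $|S\setminus S'|=j$. By \eqref{eq:correlation} and the Dirichlet integral, their length factors have total mean
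\[
 \frac1{(d-j)!\,(j!)^2}\int_{\Delta_{d+j}(1)}(t_1\cdots t_{2j})^{-1/2}\dd t
 =\frac{\pi^j}{(d-j)!\,(j!)^2\,d!}.
\]
The parallelotope spanned by the $d-j$ common columns has mean squared volume $d!/j!$, and a standard Gaussian $j\times j$ matrix has mean absolute determinant $j!\,\kappa_j(2\pi)^{-j/2}$. Conditioning on the common columns gives
\[
 \E|\det G_S\det G_{S'}|=d!\,j!\,\kappa_j^2(2\pi)^{-j}.
\]
Multiplying the last two displays and summing over $j$ proves \eqref{eq:BM}.
\end{proof}

%======================================================================
\section{The reverse inequality}\label{sec:reverse}

Throughout this section $F$ is nondecreasing and convex. We may assume that $F(0)=0$.

\subsection{Multiplicity one}

The next lemma is a standard estimate for subspaces of $L^1$, based on the Gaussian sign argument familiar from Grothendieck's inequality.

\begin{lemma}\label{lem:lewis}
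Let $N(x)=\int|\ip xu|\,\mu(\mathrm du)$, where $\mu$ is a finite measure on the unit sphere of $\R^d$. There is a random linear functional $f$ such that $|f|\le N$ and $N(x)\le\pi\sqrt d\;\E\max\{0,f(x)\}$ for all $x$.
\end{lemma}

\begin{proof}
Passing to a quotient, which does not increase $d$, we may assume that $N$ is a norm. By Lewis's theorem \cite{Lewis}, after a linear change of coordinates we have $N(x)=\int|\ip xu|\,\nu(\mathrm du)$ for a measure $\nu$ on the sphere with $\int\ip xu^2\,\nu(\mathrm du)=\|x\|^2$ for all $x$. The mass of $\nu$ is $d$, so $N(x)\le\sqrt d\,\|x\|$. For a standard Gaussian vector $G$ put
\[
 f(x)=\int\ip xu\sgn\ip Gu\,\nu(\mathrm du).
\]
Then $|f|\le N$. For $\|x\|=1$, the inequality $s\arcsin s\ge s^2$ gives
\[
 \E|f(x)|\ge\E\bigl[f(x)\sgn\ip Gx\bigr]
 =\frac2\pi\int\ip xu\arcsin\ip xu\,\nu(\mathrm du)\ge\frac2\pi.
\]
Since $f$ and $-f$ have the same law, the lemma follows.
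\end{proof}

\begin{lemma}\label{lem:linear}
For an urn walk and fixed $K_2,\ldots,K_d\in\K^d$,
\[
 \E F\bigl(V_d(Z,K_2,\ldots,K_d)\bigr)
 \le\E F\bigl(\pi\sqrt d\;V_d(C,K_2,\ldots,K_d)\bigr).
\]
\end{lemma}

\begin{proof}
The function $N(x)=V_d(\seg x,K_2,\ldots,K_d)$ has the form required in Lemma~\ref{lem:lewis}, with $\mu$ a multiple of the mixed area measure of $K_2,\ldots,K_d$ \cite[Section~5.1]{Schneider}. Take $f$ independent of $C$ and $Z$. Then
\[
 V_d(Z,K_2,\ldots,K_d)=\sum_jN(\eta_j)\le\pi\sqrt d\;\E\bigl[\max_Zf\bigm|Z\bigr].
\]
By Jensen's inequality and \eqref{eq:spitzer}, the left-hand side in the lemma is at most $\E F(\pi\sqrt d\max_Cf)$. For $x\in C$ we have $\seg x\subset C$, and so $f(x)\le N(x)\le V_d(C,K_2,\ldots,K_d)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

By independence it suffices to prove, for one process and a fixed list $\mathcal L$ of $d-m$ sets from $\K^d$, that
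\begin{equation}\label{eq:reverse-one}
 \E F\bigl(V_d(Z[m],\mathcal L)\bigr)\le\E F\bigl((\pi m\sqrt d)^m\,V_d(C[m],\mathcal L)\bigr).
\end{equation}
Lemma~\ref{lem:approx}, Fatou's lemma and the inclusion $C^{(n)}\subset C$ reduce this to discrete time. We may thus consider an urn walk with steps $x_1,\ldots,x_n$ and take $Z=Z_\sigma$ with uniform $\sigma$.

Give the cycles of $\sigma$ independent uniform colours from $\{1,\ldots,m\}$. Let $A_r$ be the union of the cycles of colour $r$, and let $Z^r$ be the sum of their segments. A given ordered $m$-tuple of distinct cycles receives the colours $1,\ldots,m$ with probability $m^{-m}$. Hence
\begin{equation}\label{eq:colour}
 V_d(Z[m],\mathcal L)=m^m\,\E\bigl[V_d(Z^1,\ldots,Z^m,\mathcal L)\bigm|\sigma\bigr].
\end{equation}

Condition on $A_1,\ldots,A_m$. The restrictions of $\sigma$ to these sets are then independent. Each has probability proportional to $\theta^{\#\text{cycles}}$, that is, the Ewens distribution, with $\theta=1/m$. By the Chinese restaurant construction \cite[Sections~3.1 and~3.2]{Pitman}, the cycles of an Ewens permutation, viewed as sets, are distributed as the components of the following forest. Independently for each $i$, the $i$th element is a root with probability $\theta/(\theta+i-1)$, and is otherwise joined to a uniformly chosen earlier element. Raising $\theta$ to $1$ can be realized by deleting edges. This refines the partition and therefore enlarges the zonoid. Consequently, $Z^r\subset\widehat Z^r$ for conditionally independent sets $\widehat Z^r$ distributed as the zonoids of the urn walks with steps $(x_i)_{i\in A_r}$.

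Order each $A_r$ uniformly and independently, and let $C^r$ be the hull of the resulting walk. By \eqref{eq:colour}, Jensen's inequality and $m$ conditional applications of Lemma~\ref{lem:linear},
\begin{align*}
 \E F\bigl(V_d(Z[m],\mathcal L)\bigr)
 &\le\E F\bigl(m^mV_d(\widehat Z^1,\ldots,\widehat Z^m,\mathcal L)\bigr)\\
 &\le\E F\bigl((\pi m\sqrt d)^mV_d(C^1,\ldots,C^m,\mathcal L)\bigr).
\end{align*}
Now concatenate the orderings of $A_1,\ldots,A_m$. The law of the resulting ordering of $\{1,\ldots,n\}$ is invariant under relabelling, hence uniform. The hull of the concatenated walk thus has the law of $C$, and it contains a translate of every $C^r$. Monotonicity of the mixed volume proves \eqref{eq:reverse-one}.\qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}

The upper bound follows from (b). Suppose that (b) holds with a constant $b'$ for $k=1$ and $m_1=d$. For an urn walk let $W=\max_\sigma\Vol_d(C_\sigma)$. Since the identity permutation has positive probability, the choice $F(x)=\max\{0,x-b'W\}$ gives
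\begin{equation}\label{eq:extreme}
 \Vol_d\bigl(\seg{x_1}+\cdots+\seg{x_n}\bigr)\le b'W.
\end{equation}
We average this over independent standard Gaussian vectors $x_1,\ldots,x_n$, where $n=qd$ and $q=\lfloor d/\log d\rfloor$. Below, $c_1,c_2,\ldots$ are positive absolute constants. The left-hand side of \eqref{eq:extreme} has mean
\[
 \binom nd\,d!\,\kappa_d(2\pi)^{-d/2}\ge\bigl(c_1q\sqrt d\,\bigr)^d.
\]

Put $\rho=\max_{|B|\le d}\|x_B\|$ and $p=d\log(n+1)\ge d$. There are at most $(n+1)^d=e^p$ sets $B$ in this maximum, and $\E\|x_B\|^p\le(d(d+p))^{p/2}$ for each of them. Therefore
\[
 (\E\rho^d)^{1/d}\le(\E\rho^p)^{1/p}\le c_2\,d\sqrt{\log d}.
\]

We need a bound for the volume of the convex hull $K$ of $n+1$ points of norm at most $R$ in $\R^r$. Its first intrinsic volume is $\mathcal V_1(K)=\sqrt{2\pi}\,\E h(K,G)\le R\sqrt{4\pi\log(n+1)}$, where $G$ is standard Gaussian. By the inequality $\Vol_r(K)\le\mathcal V_1(K)^r/r!$ of \cite{McMullen}, we get $\Vol_r(K)\le(c_3R\sqrt{\log d})^r/r!$.

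Fix $\sigma$, and let $E$ be a $q$-dimensional subspace containing the positions of the corresponding walk at the times $d,2d,\ldots,qd$. All positions have norm at most $q\rho$ and lie within distance $\rho$ of $E$. The volume of $C_\sigma$ is at most the product of the volumes of its projections onto $E$ and $E^\perp$. Since $q^q\le e^d$, this gives
\[
 W\le\frac{q^q\,(c_3\rho\sqrt{\log d})^d}{q!\,(d-q)!}\le\frac{(2ec_3\rho\sqrt{\log d})^d}{d!}.
\]
Hence $\E W\le(c_4\log d)^d$, and \eqref{eq:extreme} yields $(b')^{1/d}\ge c_5\,d^{3/2}/\log^2d$.\qed

%======================================================================
\section{Increasing functionals}\label{sec:monotone}

In this section $c$ denotes positive constants that depend only on the dimension. Consider first an urn walk whose steps $x_1,\ldots,x_n$ span $\R^d$, and put $s=x_1+\cdots+x_n$. For $t\ge1$ define the symmetric convex body
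\begin{equation}\label{eq:Ht}
 H_t=\Bigl\{\sum_ia_ix_i+\beta s:\ \|a\|_\infty\le1,\ \|a\|_2\le t,\ |\beta|\le1\Bigr\}.
\end{equation}
By duality, its support function involves the interpolation norm used in \cite{MS}:
\begin{equation}\label{eq:hHt}
 h(H_t,u)=|\ip su|+\min\bigl\{\|\alpha'\|_1+t\|\alpha''\|_2:\ \alpha'_i+\alpha''_i=\ip{x_i}u\text{ for all }i\bigr\}.
\end{equation}
We shall show that $C$ and $Z$ rarely leave a dilate of $H_t$, and that a dilate of $P-P$ contains $H_t$ with a probability of at least the same order.

Both assertions are invariant under invertible linear maps. Fix $t$, choose $d$ points of $H_t$ with the largest absolute determinant, and map them to the standard basis $e_1,\ldots,e_d$. By Cramer's rule we may thus assume that
\begin{equation}\label{eq:position}
 e_1,\ldots,e_d\in H_t,\qquad H_t\subset[-1,1]^d\subset dH_t.
\end{equation}
We generate the order of the steps by sorting independent uniform variables $\omega_1,\ldots,\omega_n\in(0,1)$. The positions of the walk are then the values of
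\[
 Y(v)=\sum_ix_i\1\{\omega_i\le v\},\qquad 0\le v\le1.
\]

\begin{lemma}[Outer bound]\label{lem:outer}
Each of the events $\{C\not\subset dH_t\}$ and $\{Z\not\subset dH_t\}$ has probability at most $4d\,e^{-t^2/2}$.
\end{lemma}

\begin{proof}
For $\alpha\in\R^n$ let $R_\alpha(v)=\sum_i\alpha_i(\1\{\omega_i\le v\}-v)$, so that $|R_\alpha|\le\|\alpha\|_1$. The process $R_\alpha(v)/(1-v)$ is a martingale. Its value at $v=1/2$ is $\sum_i\alpha_i\varepsilon_i$ with independent symmetric signs $\varepsilon_i$. Doob's inequality for its exponential, and the same argument with time reversed on $[1/2,1]$, give
\[
 \PP\Bigl(\sup_{0\le v\le1}R_\alpha(v)>t\|\alpha\|_2\Bigr)\le2e^{-t^2/2}.
\]
For the minimizers in \eqref{eq:hHt} we have $\ip{Y(v)}u=v\ip su+R_{\alpha'}(v)+R_{\alpha''}(v)$. Hence $\PP(h(C,u)>h(H_t,u))\le2e^{-t^2/2}$, and by \eqref{eq:spitzer} the same holds for $Z$. Take $u=\pm e_1,\ldots,\pm e_d$ and use \eqref{eq:position}.
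\end{proof}

\begin{lemma}[Inner bound]\label{lem:inner}
We have $\PP\bigl(H_t\subset c\,(P-P)\bigr)\ge c^{-1}e^{-t^2/2}$.
\end{lemma}

\begin{proof}
Let $\theta_0=1$ and $\theta_j=U'_1\cdots U'_j$, with new independent uniform variables $U'_j$. Let $N_j$ be the number of indices $i$ with $\omega_i\le\theta_j$. Given $N_0,\ldots,N_{j-1}$, the variable $N_j$ is uniform on $\{0,\ldots,N_{j-1}\}$, and the sequence $(N_j)$ is independent of the order of the steps. Deleting its repetitions produces the sequence $(\tau_j)$ up to its arrival at zero. In this coupling $Y(\theta_0),\ldots,Y(\theta_d)\in P$.

With probability $3^{-d}$ all of $U'_1,\ldots,U'_d$ lie in $[1/3,2/3]$. We condition on such values. The intervals $I_j=(\theta_j,\theta_{j-1}]$, $1\le j\le d$, and $I_0=(0,\theta_d]$ then have lengths $p_j\ge\delta:=3^{-d}$. Let $J_i$ be the index of the interval containing $\omega_i$. These labels are independent, and $\PP(J_i=j)=p_j$.

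Write $e_j=\sum_ia_{ij}x_i+\beta_js$ as in \eqref{eq:Ht}, and put $a_{i0}=-\sum_{j=1}^da_{ij}$ and $\varepsilon=\delta/(2d)$. Let $\QQ$ be the law under which the labels are independent with $\QQ(J_i=j)=p_j+\varepsilon a_{ij}$, $0\le j\le d$. Since $\sum_i\sum_{j=0}^da_{ij}^2\le(d+d^2)t^2$,
\begin{equation}\label{eq:chi}
 \E\Bigl(\frac{\mathrm d\QQ}{\mathrm d\PP}\Bigr)^2
 =\prod_i\Bigl(1+\varepsilon^2\sum_{j=0}^d\frac{a_{ij}^2}{p_j}\Bigr)\le e^{t^2/2}.
\end{equation}

Consider the matrix $w$ with columns
\[
 w_j=\sum_i\bigl(\1\{J_i=j\}-p_j+\varepsilon\beta_j\bigr)x_i
 =Y(\theta_{j-1})-Y(\theta_j)+(\varepsilon\beta_j-p_j)s,\qquad 1\le j\le d.
\]
As $0,s\in P$ and $|\varepsilon\beta_j-p_j|\le1$, we have $w_j\in2(P-P)$. Moreover, $\E_\QQ w_j=\varepsilon e_j$. In the multilinear expansion of $\det w$, every term with a repeated $x_i$ vanishes, and in each other term the coefficients are independent. Therefore
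\[
 \E_\QQ\det w=\det\E_\QQ w=\varepsilon^d.
\]

Since $t\ge1$, every $a$ with $\|a\|_2\le1$ is allowed in \eqref{eq:Ht}, so \eqref{eq:position} gives $\sum_i\ip{x_i}{e_l}^2\le1$ for each $l$. By Hoeffding's inequality, each entry of $w$ deviates from its $\QQ$-mean by more than $r$ with $\QQ$-probability at most $2e^{-2r^2}$. In particular, $\E_\QQ(\det w)^2\le c$. By the Paley--Zygmund inequality, $\QQ(|\det w|\ge\varepsilon^d/2)\ge2\gamma$ for some $\gamma=\gamma(d)>0$. Hence, for a sufficiently large $R=R(d)$, the event
\[
 \mathcal E=\{|\det w|\ge\varepsilon^d/2\text{ and all entries of }w\text{ lie in }[-R,R]\}
\]
satisfies $\QQ(\mathcal E)\ge\gamma$. The Cauchy--Schwarz inequality and \eqref{eq:chi} give $\PP(\mathcal E)\ge\gamma^2e^{-t^2/2}$. On $\mathcal E$ the entries of $w^{-1}$ are bounded in terms of $d$, and so $H_t\subset[-1,1]^d\subset c\,(P-P)$. Removing the conditioning costs the factor $3^{-d}$.
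\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
The lower bounds hold because $P\subset C\cap Z$. For the upper bounds we may truncate $\Psi$ and assume that it is bounded. By Lemma~\ref{lem:approx} and mixing, it then suffices to treat an urn walk. We may assume that its steps span $\R^d$. Otherwise we work in their span, where the polytope in \eqref{eq:ZP} is generated by fewer points; the case of zero steps is trivial.

Let $K$ denote either $C$ or $Z$. Fix $\lambda\ge0$ with $\alpha:=\PP(\Psi(K)>\lambda)>0$, and define $t\ge1$ by $8d\,e^{-t^2/2}=\alpha$. By Lemma~\ref{lem:outer}, the events $\{\Psi(K)>\lambda\}$ and $\{K\subset dH_t\}$ intersect. Thus $\Psi(dH_t)>\lambda$. If the centroid of $L\in\K^d$ is the origin, then $-L\subset dL$ \cite[Section~2.3]{Schneider}, so $P-P$ is contained in a translate of $(d+1)P$. Lemma~\ref{lem:inner} now gives
\[
 \PP\bigl(\Psi(cd(d+1)P)>\lambda\bigr)\ge c^{-1}e^{-t^2/2}=\frac{\alpha}{8dc}.
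\]
Integration over $\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dependent}]
Let $\pi_1,\ldots,\pi_k$ be the projections of $\R^{dk}$ onto its factors. The functional
\[
 M(K)=V_d\bigl((\pi_1K)[m_1],\ldots,(\pi_kK)[m_k],L_1,\ldots,L_{d-m}\bigr),\qquad K\in\K^{dk},
\]
is continuous, increasing, translation invariant and homogeneous of degree $m$. For the sets $C,Z,P$ of the joint process we have $M(C)=M_C$ and $M(Z)=M_Z$. Apply Theorem~\ref{thm:monotone} to $g\circ M$, and let the continuous nondecreasing functions $g\ge0$ increase to $\1_{(\lambda,\infty)}$. Since $k\le d$, we obtain
\begin{equation}\label{eq:tails}
 \max\{\PP(M_C>\lambda),\PP(M_Z>\lambda)\}\le c\,\PP\bigl(cM(P)>\lambda\bigr).
\end{equation}
Finally, $M(P)\le\min\{M_C,M_Z\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
For a L\'evy process, finiteness of $\E\|X(t)\|^p$ for one $t>0$ is equivalent to finiteness of $\E\sup_{t\le T}\|X(t)\|^p$ for all $T$ \cite[Theorem~25.18]{Sato}. By rescaling time we may therefore assume that all $T_i=1$.

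Suppose that these moments are finite, and apply \eqref{eq:tails} to the joint process. The set $\pi_iP$ lies in the sum of the segments generated by the increments of $X_i$ over the $dk+1$ intervals between $0,\tau_{dk},\ldots,\tau_0$. Thus $M(P)$ is at most a constant times a finite sum of products of $m$ norms of such increments, with no increment repeated within a product. Given the stick-breaking times, the factors of each product are independent and have uniformly bounded $p$th moments. Hence $\E M(P)^p<\infty$, and so $\E M_C^p<\infty$.

Conversely, let $\E M_C^p<\infty$. Let $y_1,\ldots,y_m$ list the increments of the processes $X_i$ over $m_i$ consecutive intervals of length $1/m_i$. These vectors are independent. The support of each spans $\R^d$, since a real L\'evy process that vanishes almost surely at one positive time vanishes identically. By monotonicity of the mixed volume and the assumption on the sets $L_j$,
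\[
 \E|\det[y_1,\ldots,y_m,z_1,\ldots,z_{d-m}]|^p<\infty
 \qquad\text{for all }z_1,\ldots,z_{d-m}\in\R^d.
\]
The linear functionals $f$ with $\E|f(y_1)|^p<\infty$ form a linear subspace $\mathcal F$. By Fubini's theorem, $\det[\,\cdot\,,y_2,\ldots,y_m,z_1,\ldots,z_{d-m}]\in\mathcal F$ almost surely. As $\mathcal F$ is closed, this holds for all values of $y_2,\ldots,y_m$ in their supports, and then by multilinearity for all values in $\R^d$. So $\mathcal F$ contains every linear functional, and $\E\|y_1\|^p<\infty$. The same argument applies to $y_2,\ldots,y_m$.
\end{proof}

%======================================================================
\section*{Use of artificial intelligence tools}

This manuscript, including its proofs, was produced by Claude (Anthropic), a large language model.

%======================================================================
\begin{thebibliography}{99}

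\bibitem{AUB}
O.~Angtuncio Hern\'andez and G.~Uribe Bravo,
\emph{Dini derivatives and regularity for exchangeable increment processes},
Trans. Amer. Math. Soc. Ser.~B \textbf{7} (2020), 24--45.

\bibitem{BNB}
O.~Barndorff-Nielsen and G.~Baxter,
\emph{Combinatorial lemmas in higher dimensions},
Trans. Amer. Math. Soc. \textbf{108} (1963), 313--325.

\bibitem{BZ}
A.~S. Bolotin and D.~N. Zaporozhets,
\emph{Expected mixed volumes of convex hulls of random walks and L\'evy processes},
arXiv:2610.10228 (2026).

\bibitem{BZ2}
A.~S. Bolotin and D.~N. Zaporozhets,
\emph{Absorption probabilities of random walks without symmetry or general position},
arXiv:2610.33216 (2026).

\bibitem{CS}
S.~Chobanyan and H.~Salehi,
\emph{Exact maximal inequalities for exchangeable systems of random variables},
Teor. Veroyatnost. i Primenen. \textbf{45} (2000), 555--567.

\bibitem{dlPG}
V.~H. de la Pe\~na and E.~Gin\'e,
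\emph{Decoupling: from dependence to independence},
Springer, New York, 1999.

\bibitem{Eldan}
R.~Eldan,
\emph{Volumetric properties of the convex hull of an $n$-dimensional Brownian motion},
Electron. J. Probab. \textbf{19} (2014), no.~45.

\bibitem{GCM}
J.~I. Gonz\'alez C\'azares and A.~Mijatovi\'c,
\emph{Convex minorants and the fluctuation theory of L\'evy processes},
ALEA Lat. Am. J. Probab. Math. Stat. \textbf{19} (2022), 983--999.

\bibitem{Handa}
K.~Handa,
\emph{The two-parameter Poisson--Dirichlet point process},
Bernoulli \textbf{15} (2009), 1082--1116.

\bibitem{Lewis}
D.~R. Lewis,
\emph{Finite dimensional subspaces of $L_p$},
Studia Math. \textbf{63} (1978), 207--212.

\bibitem{McMullen}
P.~McMullen,
\emph{Inequalities between intrinsic volumes},
Monatsh. Math. \textbf{111} (1991), 47--53.

\bibitem{MW}
I.~Molchanov and F.~Wespi,
\emph{Convex hulls of L\'evy processes},
Electron. Commun. Probab. \textbf{21} (2016), no.~69.

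\bibitem{MS}
S.~J. Montgomery-Smith,
\emph{The distribution of Rademacher sums},
Proc. Amer. Math. Soc. \textbf{109} (1990), 517--522.

\bibitem{Pitman}
J.~Pitman,
\emph{Combinatorial stochastic processes},
Lecture Notes in Mathematics, vol.~1875, Springer, Berlin, 2006.

\bibitem{PUB}
J.~Pitman and G.~Uribe Bravo,
\emph{The convex minorant of a L\'evy process},
Ann. Probab. \textbf{40} (2012), 1636--1674.

\bibitem{Pruss}
A.~R. Pruss,
\emph{A maximal inequality for partial sums of finite exchangeable sequences of random variables},
Proc. Amer. Math. Soc. \textbf{126} (1998), 1811--1819.

\bibitem{Sato}
K.~Sato,
\emph{L\'evy processes and infinitely divisible distributions},
Cambridge University Press, Cambridge, 1999.

\bibitem{Schneider}
R.~Schneider,
\emph{Convex bodies: the Brunn--Minkowski theory},
2nd expanded ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Spitzer}
F.~Spitzer,
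\emph{A combinatorial lemma and its application to probability theory},
Trans. Amer. Math. Soc. \textbf{82} (1956), 323--339.

\bibitem{SW}
F.~Spitzer and H.~Widom,
\emph{The circumference of a convex polygon},
Proc. Amer. Math. Soc. \textbf{12} (1961), 506--509.

\bibitem{Steele}
J.~M. Steele,
\emph{The Bohnenblust--Spitzer algorithm and its applications},
J. Comput. Appl. Math. \textbf{142} (2002), 235--249.

\bibitem{VZ}
V.~Vysotsky and D.~Zaporozhets,
\emph{Convex hulls of multidimensional random walks},
Trans. Amer. Math. Soc. \textbf{370} (2018), 7985--8012.

\bibitem{WX}
A.~R. Wade and C.~Xu,
\emph{Convex hulls of random walks and their scaling limits},
Stochastic Process. Appl. \textbf{125} (2015), 4300--4320.

\bibitem{Watterson}
G.~A. Watterson,
\emph{The stationary distribution of the infinitely-many neutral alleles diffusion model},
J. Appl. Probab. \textbf{13} (1976), 639--651.

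\end{thebibliography}
\end{document}
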